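\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{dp}

\begin{document}

\title{The Schubert Varieties of Type A That Are Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all indecomposable permutations $w\in S_n$ for which the Schubert variety $X_w\subseteq GL_n(\C)/B$ is an adjoint Hessenberg variety. Their number has a rational generating function and exponential growth rate about $2.655$. We determine also which of the other indecomposable Schubert varieties become adjoint Hessenberg varieties in a larger flag variety: exactly those for which $w$ avoids $[2413]$, $[3412]$ and $[4231]$. This classifies, up to isomorphism, the subvarieties of type A flag varieties that are both Schubert varieties and adjoint Hessenberg varieties.
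\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schubert varieties and Hessenberg varieties \cite{DPS} are two of the most studied families of subvarieties of a flag variety. Tymoczko asked in \cite{Tym} whether the second family contains the first. Escobar, Precup and Shareshian showed in \cite{EPS} that it does if Hessenberg varieties may be defined using any representation, and that it does not if only the adjoint representation is allowed. There remains the question in their title: which Schubert varieties are Hessenberg varieties? We address it for the general linear group.

Let $G=GL_n(\C)$, and let $B$ be the group of upper triangular matrices, with Lie algebra $\fb$. We identify $\B=G/B$ with the variety of full flags $V=(V_0\subset\dots\subset V_n)$ in $\C^n$. The standard flag $F$ has $F_p=\C\{e_1,\dots,e_p\}$. For $w=[w_1\cdots w_n]\in S_n$, the Schubert variety $X_w$ is the closure of the $B$-orbit of the flag with $V_p=\C\{e_{w_1},\dots,e_{w_p}\}$.

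\begin{definition}
Let $x\in\mathfrak{gl}_n(\C)$ and let $H$ be a $B$-submodule of $\mathfrak{gl}_n(\C)$. The associated \textbf{adjoint Hessenberg variety} is
$$\B(x,H)=\{gB: g^{-1}xg\in H\},$$
with its reduced structure. A permutation $w\in S_n$ is \textbf{Hessenberg} if $X_w=\B(x,H)$ for some $x$ and $H$.
\end{definition}

Tymoczko \cite{Tym} found $n(n-1)$ Hessenberg permutations by taking $x=E_{1n}$; see also \cite{AC}. In the other direction, a Hessenberg permutation avoids $[4231]$ by \cite[Theorem 1.8]{EPS}. Hence there are at most $13.5^n$ of them for large $n$, and it is left open in \cite{EPS} whether there are exponentially many. Schubert divisors are studied further in \cite{EPS2}, and torus actions on Hessenberg varieties in \cite{GT}.

Every permutation is uniquely a direct sum $u\oplus\dots\oplus v$ of indecomposable permutations, its \textbf{summands}, and $X_{u\oplus\dots\oplus v}\cong X_u\times\dots\times X_v$. The indecomposable permutations are those whose reduced words use every simple reflection. Write $1_k$ for the identity of $S_k$. Then $X_{1_k\oplus w\oplus 1_k}$ is the standard copy of $X_w$ in a larger flag variety. So there are two natural forms of the problem.

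\begin{question}[\bf the equality problem]\label{q.equal}
Which indecomposable permutations are Hessenberg?
\end{question}

\begin{question}[\bf the stable equality problem]\label{q.stable}
Which indecomposable permutations become Hessenberg when fixed points, or arbitrary further summands, are added?
\end{question}

We answer both. Call two subspaces \emph{comparable} if one contains the other.

\begin{definition}\label{def.chain}
Let $R,S\subseteq\{0,\dots,n\}$ both contain $0$ and $n$. Set
$$X(R,S):=\{V: V_i\text{ is comparable with }F_c\text{ for all }i\in S,\ c\in R\}.$$
A \textbf{gap} is a pair $c<c'$ of consecutive elements of $R$. Suppose that exactly two elements $i<j$ of $S$ lie strictly between $c$ and $c'$, that $c\in S$ or $i=c+1$, and that $c'\in S$ or $j=c'-1$. A \textbf{crossing} in this gap is a pair of conditions
$$V_i\subseteq F_{c'-d},\qquad F_{c+d}\subseteq V_j,\qquad\text{where }1\le d\le (j-i)/2 .$$
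A \textbf{crossed chain} is a variety obtained from some $X(R,S)$ by imposing at most one crossing in each gap.
\end{definition}

The varieties $X(R,S)$ are those of the form $PQ/B$, with $P$ and $Q$ parabolic subgroups containing $B$. The smallest crossing is $V_1\subseteq F_3$, $F_1\subseteq V_3$, which defines $X_{[3412]}$.

\begin{theorem}[See Theorem \ref{thm.equal} below]\label{thm.equal.intro}
Every crossed chain is both a Schubert variety and an adjoint Hessenberg variety. An indecomposable permutation $w$ is Hessenberg if and only if $X_w$ is a crossed chain.
\end{theorem}

Enlarging the flag variety adds exactly one pattern class.

\begin{theorem}[See Theorem \ref{thm.stable} below]\label{thm.stable.intro}
For an indecomposable permutation $w$, the following are equivalent.
\begin{enumerate}
\item $w$ is a summand of a Hessenberg permutation.
\item $1_k\oplus w\oplus 1_k$ is Hessenberg for all large $k$.
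\item $X_w$ is a crossed chain, or $w$ avoids $[2413]$, $[3412]$ and $[4231]$.
\end{enumerate}
\end{theorem}

For example, $[45312]$ is Hessenberg, $[2341]$ becomes Hessenberg only after summands are added, and $[35412]$ never does. The following consequences apply to all permutations.

\begin{corollary}\label{cor.all}
Let $w$ be any permutation.
\begin{enumerate}
\item $X_w$ is isomorphic to $X_v$ for some Hessenberg permutation $v$, of any size, if and only if every summand of $w$ satisfies condition \textup{(3)} of Theorem \ref{thm.stable.intro}.
\item If $w$ is Hessenberg, then $w$ avoids $[4231]$, $[35142]$, $[42513]$ and $[351624]$, and $X_w$ is a local complete intersection.
\end{enumerate}
\end{corollary}

The classification also gives an exact count.

\begin{theorem}[See Theorem \ref{thm.count} below]
The numbers $c_n$ of indecomposable Hessenberg permutations in $S_n$ have a rational generating function. They are $1,3,10,30,83$ for $n=2,\dots,6$. Moreover $c_n\sim C\rho^{-n}$, where $C>0$ and $\rho^{-1}\approx 2.655$.
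\end{theorem}

Direct sums of Hessenberg permutations are Hessenberg (Proposition \ref{prop.sum}). In particular $[1423]$ is Hessenberg, and Example \ref{ex.1423} shows that this holds for $SL_4(\C)$ as well. This corrects an assertion made without a written proof in \cite[Example 4.6]{EPS}. The conclusion drawn there, that Hessenberg permutations are not characterized by pattern avoidance, remains true, as $[2341]$ shows.

Our necessary conditions apply also to $SL_n(\C)$, but some of our constructions use matrices of nonzero trace. We do not determine which Schubert varieties are abstractly isomorphic to adjoint Hessenberg varieties; Example \ref{ex.BS} shows that this class is larger. For a decomposable permutation of fixed size, our results leave one case undecided.

\begin{question}
Suppose that every summand of $w$ satisfies condition \textup{(3)} of Theorem \ref{thm.stable.intro}, but that some summand does not give a crossed chain. When is $w$ itself Hessenberg?
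\end{question}

Section \ref{sec.prelim} contains preliminaries and Section \ref{sec.constructions} contains the constructions. The necessary conditions are proved for nilpotent $x$ in Section \ref{sec.nilpotent} and for all $x$ in Section \ref{sec.general}. The enumeration is in Section \ref{sec.count}.

\section{Notation and Preliminary Results}\label{sec.prelim}

We write $[m]=\{1,\dots,m\}$, with $[0]=\varnothing$.

\subsection{Hessenberg spaces and duality}
If some element of a $B$-submodule $H\subseteq\mathfrak{gl}_n(\C)$ has nonzero $(p,q)$ entry with $p\ne q$, then
\begin{equation}\label{eq.shadow}
E_{p'q'}\in H\quad\text{whenever }p'\le p,\ q'\ge q,\ p'\ne q';
\end{equation}
see \cite[Section 2.3 and Lemma 4.2]{EPS}. Any collection of conditions $xV_i\subseteq V_j$ defines an adjoint Hessenberg variety. Also $g\B(x,H)=\B(gxg^{-1},H)$.

Consider the bilinear form pairing $e_p$ with $e_{n+1-p}$. The map $V\mapsto(V_{n-p}^\perp)_p$ sends $X_w$ to $X_{w_0ww_0}$, where $w_0$ is the longest permutation. It turns the condition $xV_i\subseteq V_j$ into $x^*V_{n-j}\subseteq V_{n-i}$, where $x^*$ is the adjoint of $x$. We call this symmetry \textbf{duality}.

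\subsection{Schubert varieties defined by inclusions}
Fix $w\in S_n$. For $0\le p\le n$, let $a(p)$ be the largest $a$ with $[a]\subseteq\{w_1,\dots,w_p\}$, and let $b(p)=\max\{0,w_1,\dots,w_p\}$. Then $F_{a(p)}$ is the intersection, and $F_{b(p)}$ the sum, of the spaces $V_p$ with $V\in X_w$.

The index $p$ is \textbf{rigid} if $a(p)=p=b(p)$. Otherwise $a(p)<p<b(p)$. The intervals $\{r+1,\dots,r'\}$ between consecutive rigid indices are the \textbf{blocks} of $w$; they carry its summands. A nonrigid index $p$ is \textbf{upper} if $b(p)<b(p+1)$, and \textbf{lower} if $a(p-1)<a(p)$. It may be both. Duality exchanges upper and lower indices. If $i$ is upper, then $w_{i+1}>b(i)>a(i)+1$. This and duality give
\begin{equation}\label{eq.step}
a(i+1)=a(i)\ \text{ for $i$ upper},\qquad b(j-1)=b(j)\ \text{ for $j$ lower}.
\end{equation}

The variety $X_w$ is \textbf{defined by inclusions} if it is cut out by the conditions $F_{a(p)}\subseteq V_p\subseteq F_{b(p)}$. It then suffices to impose $V_p=F_p$ for rigid $p$, the \emph{upper conditions} $V_i\subseteq F_{b(i)}$ for upper $i$, and the \emph{lower conditions} $F_{a(j)}\subseteq V_j$ for lower $j$. Gasharov and Reiner \cite{GR} proved that $X_w$ is defined by inclusions if and only if $w$ avoids $[4231]$, $[35142]$, $[42513]$ and $[351624]$.

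For $p<q$, let $F^{p,q}$ be the coordinate flag obtained from $F$ by moving $e_q$ to position $p$. Thus $F^{p,q}_t=F_{t-1}+\C e_q$ for $p\le t<q$, and $F^{p,q}_t=F_t$ otherwise.

Suppose that $w$ is indecomposable and that some upper index $i$ is smaller than some lower index $j$. If $j-i$ is as small as possible, we call $(i,j)$ an \textbf{inverted pair}. By minimality and \eqref{eq.step},
\begin{equation}\label{eq.inverted}
j\ge i+2,\qquad a(j-1)=a(i),\qquad b(i+1)=b(j).
\end{equation}

\begin{lemma}\label{lem.patterns}
An indecomposable $w\in S_n$ avoids $[2413]$, $[3412]$ and $[4231]$ if and only if $X_w$ is defined by inclusions and every lower index is at most every upper index.
\end{lemma}

\begin{proof}
Suppose $w$ avoids the three patterns. Each of $[35142]$, $[42513]$, $[351624]$ contains $[3412]$, so $X_w$ is defined by inclusions. If $(i,j)$ were an inverted pair, the entries
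$$b(i),\qquad w_{i+1}=b(j),\qquad w_j=a(i)+1,\qquad a(j)+1$$
would occur in this order and form a $[2413]$ or a $[3412]$.

Conversely, if $X_w$ is defined by inclusions, then $w$ avoids $[4231]$. We may assume $n\ge2$ and choose $k\in[n-1]$ with no upper index below $k$ and no lower index above $k$. Then $w_1$ is the largest of the first $k$ entries, and $w_n$ is the smallest of the others. Suppose $[2413]$ or $[3412]$ occurs in positions $p_1<p_2<p_3<p_4$. If $p_2\le k$, then $[4231]$ occurs in positions $1,p_1,p_2,p_3$. Otherwise it occurs in positions $p_2,p_3,p_4,n$.
\end{proof}

The next lemma explains the bound on $d$ in Definition \ref{def.chain}.

\begin{lemma}\label{lem.crossing}
Let $0<i<j<m$ and $0<d<m/2$, with $i<m-d$ and $d<j$. The variety $Z$ of pairs $V_i\subset V_j\subset\C^m$ with $V_i\subseteq F_{m-d}$ and $F_d\subseteq V_j$ is irreducible if and only if $2d\le j-i$.
\end{lemma}

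\begin{proof}
On $Z$ we have $V_i+F_d\subseteq V_j\cap F_{m-d}$. The largest dimension attained by the left side is $\min(i+d,j,m-d)$, and the smallest attained by the right side is $\max(j-d,i,d)$. If $Z$ is irreducible, a general point attains both, so the first number is at most the second. Under our hypotheses this forces $i+d\le j-d$.

Conversely, if $i+d\le j-d$, then $Z$ is the image of the irreducible variety of triples $V_i\subseteq U\subseteq V_j$ with $F_d\subseteq U\subseteq F_{m-d}$ and $\dim U=i+d$.
\end{proof}

\section{Schubert varieties that are adjoint Hessenberg varieties}\label{sec.constructions}

\subsection{Direct sums and crossed chains}
The diagonal part of $H$ can be used to prescribe the traces of $x$ on invariant subspaces.

\begin{lemma}\label{lem.affine}
Let $H_0\subseteq\mathfrak{sl}_n(\C)$ be a $B$-submodule, and let $x$ satisfy $[\fb,x]\subseteq H_0$. Then $\{gB: g^{-1}xg-x\in H_0\}$ is an adjoint Hessenberg variety. Every adjoint Hessenberg variety containing $F$ has this form.
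\end{lemma}

\begin{proof}
Adding a scalar to $x$ changes nothing, so assume $\tr x\ne0$. Comparing traces shows that the set is $\B(x,\C x+H_0)$. Conversely, if $F\in\B(x,H)$, then $x\in H$, and we take $H_0=H\cap\mathfrak{sl}_n(\C)$.
\end{proof}

\begin{proposition}\label{prop.sum}
If $u\in S_m$ and $v\in S_{n-m}$ are Hessenberg, then so is $u\oplus v$.
\end{proposition}

\begin{proof}
Let $(x_1,H_1)$ and $(x_2,H_2)$ define $X_u$ and $X_v$ as in Lemma \ref{lem.affine}. Take $x=x_1\oplus(x_2+\lambda)$. Let $H_0$ consist of the block upper triangular matrices with diagonal blocks in $H_1$ and $H_2$. On the resulting variety, $V_m$ is $x$-invariant and $\tr(x|V_m)=\tr x_1$. For general $\lambda\in\C$ this forces $V_m=F_m$. The remaining conditions are those of $X_u\times X_v$.
\end{proof}

\begin{example}\label{ex.1423}
Let $x=\mathrm{diag}(3,-1,-1,-1)+E_{24}$ and
$$H=\{z\in\mathfrak{sl}_4(\C): zF_1\subseteq F_1,\ zF_3\subseteq F_3,\ z_{22}+z_{33}=2z_{44}\}.$$
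The linear equation holds exactly when the eigenvalue $3$ occurs on $V_1$, that is, when $V_1=F_1$. A hyperplane containing $F_1$ is $x$-invariant exactly when it contains $F_2$. So $\B(x,H)=X_{[1423]}$.
\end{example}

\begin{proposition}\label{prop.chain}
Every crossed chain is a Schubert variety and an adjoint Hessenberg variety.
\end{proposition}

\begin{proof}
A crossed chain is closed and $B$-stable. Forgetting the $V_i$ with $i\notin S$ makes it a fiber bundle whose fiber is a product of flag varieties. The base is a product, over the gaps, of partial flag varieties and irreducible varieties $Z$ from Lemma \ref{lem.crossing}. So a crossed chain is irreducible, and hence is a Schubert variety.

Choose a number $\lambda_c$ for each gap $(c,c')$, these numbers being linearly independent over $\mathbb Q$. Let $\delta$ act by $\lambda_c$ on $e_{c+1},\dots,e_{c'}$. For each crossing, put $ye_{c'-d+t}=e_{c+t}$ for $t\in[d]$, and let $y$ kill all other basis vectors. Set $x=\delta+y$. Let $H_0$ consist of the matrices $z$ such that
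\begin{itemize}
\item $zF_i\subseteq F_i$ and $\tr(z|F_i)=0$ for all $i\in S$;
\item $zF_i\subseteq F_c$ for each crossing with $c\in S$;
\item $zF_{c'}\subseteq F_j$ for each crossing with $c'\in S$.
\end{itemize}
This $B$-module contains $y$ and $[\fb,\delta]$. By Lemma \ref{lem.affine}, the condition $g^{-1}xg-\delta\in H_0$ defines an adjoint Hessenberg variety.

The first item says that each $V_i$ with $i\in S$ is $x$-invariant, with $\tr(x|V_i)=\tr(x|F_i)$. The trace determines the multiplicities of the eigenvalues. So this says that $V\in X(R,S)$ and that these $V_i$ are $x$-invariant. Invariance is automatic in a gap without a crossing.

In a gap with a crossing, suppose first that $c\in S$. The second item says $(x-\lambda_c)V_i\subseteq V_c=F_c$, that is, $V_i\subseteq F_{c'-d}$. If $c\notin S$, then $V_i/F_c$ is a line, and it is invariant exactly when $V_i\subseteq F_{c'-d}$. Dually, the conditions on $V_j$ amount to $F_{c+d}\subseteq V_j$.
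\end{proof}

We record how to recognize crossed chains. For an indecomposable one, $R\cap S=\{0,n\}$. Conversely, if $R\cap S=\{0,n\}$, then the crossed chain contains every $F^{p,p+1}$, and so is indecomposable. In this case call a gap $(c,c')$ \emph{occupied} if $S$ has an element strictly between $c$ and $c'$, and let $i\le j$ be the smallest and largest such elements. The variety is cut out by the following conditions, one group for each occupied gap:
\begin{equation}\label{eq.list}
F_c\subseteq V_i\ \ (\text{if }c>0),\qquad \text{the crossing (if any)},\qquad V_j\subseteq F_{c'}\ \ (\text{if }c'<n).
\end{equation}
Among the listed conditions of the form $V_s\subseteq F_t$, both subscripts increase strictly. Given $0<p<n$, take the first one with $s\ge p$, or put $t=n$ if there is none. Then $F^{p,t}$ satisfies the whole list, so $b(p)=t$. By this and duality, \eqref{eq.list} is exactly the list of upper and lower conditions. In particular, if $p<p'$ are upper indices, then there is a lower index in $(p,p']$.

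\subsection{Adding fixed points}
Our second construction builds a Bott--Samelson variety into a nilpotent Hessenberg variety. It uses the description of Bott--Samelson varieties by sequences of flags \cite{Mag} and a case of the uniqueness of polarizations in type A \cite{Hes}. For related constructions with quiver Grassmannians, see \cite{CFR,Iez}.

\begin{proposition}\label{prop.pad}
If $w\in S_m$ is indecomposable and avoids $[2413]$, $[3412]$ and $[4231]$, then $1_r\oplus w\oplus1_{r'}$ is Hessenberg for some $r$ and $r'$.
\end{proposition}

\begin{proof}
Let $a$ be the largest $a(j)$ with $j$ lower, or $0$ if there is none. Let $b$ be the smallest $b(i)$ with $i$ upper, or $m$ if there is none. By Lemma \ref{lem.patterns}, $a<b$. Let $z\in S_m$ begin with $b,b-1,\dots,b-a+1$ and list the remaining letters in decreasing order. Then $X_z=\{U:U_a\subseteq F_b\}$. Let $F^-=w_0F$, and choose a reduced word $w_0z=s_{t_1}\cdots s_{t_k}$.

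Take copies $N^0,\dots,N^{k+2}$ of $N=\C^m$. Form the sequence of projections, identity maps and inclusions
$$N/F_{m-1}\leftarrow\dots\leftarrow N/F_1\leftarrow N^0\leftarrow\dots\leftarrow N^{k+2}\leftarrow F^-_{m-1}\leftarrow\dots\leftarrow F^-_1 .$$
Call its terms $L_1,\dots,L_\ell$. The maps define a nilpotent operator $x$ on $\bigoplus L_t$, with $xL_1=0$.

We claim that $W_t=L_1\oplus\dots\oplus L_t$ is the only partial flag with these dimensions that satisfies $xW_t\subseteq W_{t-1}$ for all $t$. Since $F$ and $F^-$ are opposite, every composite of the maps is injective or surjective. Any such partial flag has $\operatorname{im}x^{\ell-1}\subseteq W_1$ and $W_{\ell-1}\subseteq\ker x^{\ell-1}$. This determines $W_1$ if $L_\ell\to L_1$ is surjective, and $W_{\ell-1}$ if it is injective. Removing $L_1$ or $L_\ell$ accordingly, we obtain the claim by induction.

So conditions of the form $xV_i\subseteq V_j$ can force a full flag to refine $W$. Such a flag is a choice of a full flag in each $L_t$. By further conditions of the same form, we can require $x$ to map a given member of the flag in $L_{t+1}$ into a given member of the flag in $L_t$. Write $U^t$ for the flag in $N^t$. We impose the following.
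\begin{itemize}
\item Each projection maps the $p$th member into the $(p-1)$st, for all $p$. This fixes the flags in the quotients and forces $U^0=F$.
\item Each inclusion maps the $p$th member into the $p$th, for all $p$. This fixes the flags in the subspaces and forces $U^{k+2}=F^-$.
\item For $l\in[k]$, the flags $U^{k+3-l}$ and $U^{k+2-l}$ agree except possibly in dimension $t_l$.
\item $U^1_i\subseteq U^0_{b(i)}$ for each upper $i$, and $U^2_{a(j)}\subseteq U^1_j$ for each lower $j$.
\end{itemize}
The third item makes $(U^{k+2},\dots,U^2)$ a point of a Bott--Samelson resolution of the opposite Schubert variety $w_0X_{w_0z}$. Since every lower index is at most every upper index, the fourth item gives $U^2_a\subseteq F_b$, that is, $U^2\in X_z$. The intersection $X_z\cap w_0X_{w_0z}$ is the single point $zF$. It lies in the open cell of $w_0X_{w_0z}$, so it has one preimage in the resolution.

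Thus every flag except $U^1$ is constant. The flag $U^1$ ranges over the translate of $X_w$ by the permutation that reverses $e_1,\dots,e_b$. Our Hessenberg variety is therefore a translate of some $X_{1_r\oplus w\oplus1_{r'}}$.
\end{proof}

\begin{example}\label{ex.BS}
In this construction, use an arbitrary word, delete $N^1$, and omit the fourth item. We see that every Bott--Samelson variety of type A is isomorphic to an adjoint Hessenberg variety. This includes $X_{[23514]}$, since $[23514]$ is a product of distinct simple reflections. However, $[23514]$ contains $[2413]$, its upper indices are $1$ and $2$, and its only lower index is $4$. So it fails condition (3) of Theorem \ref{thm.stable.intro}.
\end{example}

\section{The equality question for nilpotent matrices}\label{sec.nilpotent}

In this section $x$ is nilpotent and $X=X_w$. A \textbf{pair} is $(i,j)$ with $0\le j\le i\le n$, $i>0$ and $j<n$. It has \textbf{source} $i$ and \textbf{target} $j$, and it stands for the condition $xV_i\subseteq V_j$. It \emph{implies} $(i',j')$ if $i'\le i$ and $j'\ge j$. A \textbf{presentation} of $X$ is a set of pairs, none implying another, that cuts out $X$. Within a presentation, larger sources have larger targets. We assume that $X$ has a presentation $\cC_0$.

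\subsection{Presentations}
Part (2) of the next lemma refines the use of $B$-invariance in \cite[Section 4]{EPS}.

\begin{lemma}\label{lem.present}
After conjugating $x$ by an element stabilizing $X$, the following hold.
\begin{enumerate}
\item There is a partially defined injection $\sigma$ of $[n]$, with $\sigma q<q$, such that $xe_q=e_{\sigma q}$ if $\sigma q$ is defined and $xe_q=0$ otherwise.
\item The condition $xV_i\subseteq V_j$ holds throughout $X$ if and only if $xF_{b(i)}\subseteq F_{a(j)}$.
\item $X$ is defined by inclusions. In any presentation, every upper index is a source and every lower index is a target.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabilizer $P$ of $X$ is a parabolic subgroup containing $B$ and the centralizer of $x$. So each $F_q$ fixed by $P$ is invariant under all endomorphisms commuting with $x$. These include $x$ and the projections onto the blocks of a Jordan decomposition. Hence each such $F_q$ is $x$-invariant and is spanned by part of one fixed Jordan basis. Order this basis compatibly with these subspaces, and so that $x$ lowers indices. The change of basis lies in $P$.

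(2) Suppose the condition holds throughout $X$. The matrices $z$ with $zV_i\subseteq V_j$ for all $V\in X$ form a $B$-module containing $x$. Let $\sigma q$ be defined. By \eqref{eq.shadow}, every $V\in X$ satisfies $V_i\subseteq F_{q-1}$ or $F_{\sigma q}\subseteq V_j$. As $X$ is irreducible, $q>b(i)$ or $\sigma q\le a(j)$. The converse is clear.

(3) By (2), $X$ is cut out by the conditions $V_i\subseteq F_{b(i)}$ for sources $i$ and $F_{a(j)}\subseteq V_j$ for targets $j$. If an upper index $i$ were not a source, the flag $F^{i,b(i)+1}\notin X$ would satisfy all of them. The statement about lower indices is dual.
\end{proof}

We will check that a flag $V$ lies in $X$ as follows. First we check that $F_{a(j)}\subseteq V_j$ for every target $j$. By (2), only the pairs $(i,j)$ with $V_i\not\subseteq F_{b(i)}$ then need attention.

Among all pairs that hold throughout $X$, those implied by no other form a presentation $\cC_1$. By (2), every nonrigid source of $\cC_1$ is upper and every nonrigid target of $\cC_1$ is lower.

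Now fix a block of $w$. Shift the numbering of basis vectors and of members of flags so that this block is $[m]$. Thus $V_0=F_0$ and $V_m=F_m$ on $X$, and negative indices may occur. Indices $p$ with $0<p<m$ are \textbf{interior}. For the rest of the section, upper and lower indices are understood to be interior. Put
$$K=\{q\in[m]: xe_q\in F_0\},\qquad I=\sigma([m]\setminus K).$$
These sets index the kernel and the image of $x$ on $F_m/F_0$, so $|K|+|I|=m$.

A pair $(i,j)$ in a presentation is \textbf{inner} if $i$ and $j$ are interior. It \textbf{leaves} the block if $i$ is interior and $j\le0$. It \textbf{enters} the block if $j$ is interior and $i\ge m$. Lemma \ref{lem.present}(2) gives
\begin{equation}\label{eq.KI}
[b(i)]\subseteq K\ \text{ if $(i,j)$ leaves},\qquad I\subseteq[a(j)]\ \text{ if $(i,j)$ enters}.
\end{equation}
Duality reverses $[m]$, exchanges leaving with entering, and exchanges $K$ with $[m]\setminus I$.

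\begin{lemma}\label{lem.insert}
Let $(i,j)$ belong to a presentation, and put $a=a(j)$ and $b=b(i)$.
\begin{enumerate}
\item If $(i,j)$ leaves and $b<q\le m$, then $xe_q\notin V_j$ for all $V\in X$.
\item If $(i,j)$ is inner and $b<q\le m$, then $xe_q\notin F_{\min(j,i-1)}$.
\item If $(i,j)$ is inner, then $[a]\subseteq I$ and $[b]=K\cup\sigma^{-1}[a]$. In particular $b-a=|K|$.
\item If $(i,j)$ is inner, then $a+1\notin I$ unless $i=j=a+1$, and $b\in K$ unless $i=j=b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) or (2) fails; in the case of (2), put $V=F$. Let $V'$ agree with $V$ at indices at most $0$ and with $F^{i,q}$ at the other indices. Then $xe_q\in V'_j$, and $F_{a(t)}\subseteq V'_t$ for all $t$. Only pairs $(i',j')$ with $i\le i'<q$ need attention. For these, $j'\ge j$, so
$$xV'_{i'}=xF_{i'-1}+\C xe_q\subseteq F_{a(j')}+V'_j\subseteq V'_{j'}.$$
Thus $V'\in X$, contradicting $q>b$.

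Now let $(i,j)$ be inner. Since $a\le\min(j,i-1)$, part (2) and Lemma \ref{lem.present}(2) show that $[b]=\{q\in[m]:xe_q\in F_a\}$. In particular $K\subseteq[b]$, and dually $[a]\subseteq I$. This proves (3). Unless $i=j=a+1$, we have $a+1\le\min(j,i-1)$. Then $\sigma q=a+1$ is impossible both for $q\le b$ and for $b<q\le m$. This and duality prove (4).
\end{proof}

\subsection{Heights and depths}
Let $\hgt(q)$ be the largest $k\ge0$ for which $\sigma^kq$ is defined, and let $\dep(q)$ be the largest $k\ge0$ for which $\sigma^{-k}q$ is defined. Both are computed in the whole space. Call $u<v$ in $[m]$ \textbf{exchangeable} if $a(p)<u<v\le b(p)$ for some interior $p$; we then say that they are exchangeable \emph{at $p$}.

\begin{lemma}\label{lem.height}
Let $u<v$ be exchangeable, and let $(i,j)$ belong to a presentation. If $(i,j)$ leaves and $u\le b(i)<v$, then $\hgt(u)<\hgt(v)$. If $(i,j)$ enters and $u\le a(j)<v$, then $\dep(u)>\dep(v)$.
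\end{lemma}

\begin{proof}
By duality it suffices to prove the first statement. We use a tail-switching argument. Describe a coordinate flag by the position $T(q)$ of each $e_q$. Let $h(t)$ be the smallest target of a pair with source at least $t$, or $\infty$ if there is none. Then $h$ is weakly increasing, and the flag lies in $X$ exactly when
\begin{equation}\label{eq.T}
T(\sigma q)\le h(T(q))\quad\text{whenever $\sigma q$ is defined}.
\end{equation}

Let $u,v$ be exchangeable at $p$. Replacing $p$ by $u$ or $v-1$ if necessary, we may assume $u\le p<v$. Put $v$ in position $p$, put $u$ in position $p+1$, and list the other indices in increasing order. This flag $T$ satisfies $F_{a(t)}\subseteq V_t\subseteq F_{b(t)}$ for all $t$, so it lies in $X$.

Suppose $\hgt(u)\ge\hgt(v)$. Then $u$ and $v$ lie in different Jordan chains. By Lemma \ref{lem.insert}(1), $\sigma v$ is defined and $T(\sigma v)>j$. So $\sigma u$ is defined, and $T(\sigma u)\le j$ by Lemma \ref{lem.present}(2). Let $k\ge1$ be maximal such that $\sigma^lv$ is defined and $T(\sigma^lu)<T(\sigma^lv)$ for all $l\in[k]$. Obtain $T'$ by exchanging the positions of $\sigma^lu$ and $\sigma^lv$ for each $l\in[k]$.

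We check \eqref{eq.T} for $T'$. For $q\in\{u,v\}$, use
$$T(\sigma u)<T(\sigma v)\le h(T(v))\le h(T(u)).$$
For $q\in\{\sigma^lu,\sigma^lv\}$ with $0<l<k$, the two inequalities are merely exchanged. For $l=k$, use
$$T(\sigma^{k+1}v)<T(\sigma^{k+1}u)\le h(T(\sigma^ku))\le h(T(\sigma^kv)),$$
omitting undefined terms. Here the first inequality holds by maximality of $k$, and $\sigma^{k+1}u$ is defined whenever $\sigma^{k+1}v$ is. So $T'$ lies in $X$. But $T'(\sigma v)\le j$, contradicting Lemma \ref{lem.insert}(1).
\end{proof}

Call the block \textbf{open above} if the largest source of $\cC_0$ is interior; we then denote that source by $k^+$. In this case no condition involves $V_t$ with $t>k^+$, so $F_m$ is the whole space. Dually, the block is \textbf{open below} if the smallest target $k^-$ of $\cC_0$ is interior. When defined, $V_{k^+}$ and $V_{k^-}$ are $x$-invariant throughout $X$.

\begin{lemma}\label{lem.key}
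Let $i$ be the source of a leaving pair in some presentation, and let $u,v$ be exchangeable with $u\le b(i)<v$.
\begin{enumerate}
\item If $j$ is the target of an entering pair and $u\le a(j)<v$, then $v\notin K$ and $u\in I$.
\item If the block is open above and $v>a(k^+)$, then $v\notin K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v\in K$. By Lemma \ref{lem.height}, $\sigma v$ is defined and $\hgt(u)\le\hgt(\sigma v)$. Also $e_{\sigma v}\in F_0$, while $e_u\notin F_0$.

(1) Lemma \ref{lem.height} gives $\dep(u)\ge D:=\dep(\sigma v)$. Send the generator of the Jordan chain through $v$ to $e_{\sigma^{-D}u}$, and send the other chains to zero. By the inequality of heights, this defines an endomorphism $\phi$ commuting with $x$, and $\phi(e_{\sigma v})=e_u$. For small $\epsilon\ne0$, the automorphism $1+\epsilon\phi$ preserves $X$ and moves $F_0$. This is impossible. So $v\notin K$, and dually $u\in I$.

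(2) Since $v>a(k^+)$, there is a coordinate flag $V\in X$ with $e_v\notin V_{k^+}$. Indeed, take $F$ if $v>k^+$, and otherwise move $e_v$ to position $k^++1$. Then $e_{\sigma v}$ generates a Jordan block of $x$ on $V_{k^+}$. So there is a map $\phi:V_{k^+}\to\C^n$ commuting with $x$, with $\phi(e_{\sigma v})=e_u$. Apply $1+\epsilon\phi$ to the $V_t$ with $t\le k^+$, and complete the result to a full flag. This flag satisfies $\cC_0$, but its member of index $0$ is not $F_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.inner}
Every inner pair $(i,j)$ of $\cC_1$ satisfies $i=j=a(j)+1=b(i)-1$.
\end{lemma}

\begin{proof}
Put $a=a(j)$ and $b=b(i)$. Since $i$ is upper and $j$ is lower, $a\ge1$ and $b<m$. For the same reason, different inner pairs have different values of $a$ and different values of $b$.

By duality it suffices to prove $i=j=a+1$. Suppose this fails, and put $p=\min(j,i-1)$, so that $p>a$. By Lemma \ref{lem.insert}(3),(4), we have $a+1\notin I$ and no inner pair has a larger target than $j$. So every interior target greater than $j$ belongs to an entering pair, and $i$ is the largest interior source. We claim that
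\begin{equation}\label{eq.claim}
I\cap[b(p)]=[a].
\end{equation}

Otherwise, let $s=\sigma q$ with $q\in[m]$ and $a<s\le b(p)$. Then $q>b$ and $s>p$, by Lemma \ref{lem.insert}(3),(2). Let $V$ be the coordinate flag with $s$ in position $p$, with $q$ in position $i$, and with the other indices in increasing order. Thus $V_t=F^{p,s}_t$ for $t<i$, and $V_t\supseteq F^{p,s}_{t-1}$ for all $t$.

Consider an interior target $t$. If $t<i$, then $V_t\supseteq F_{t-1}$. If $t>j$, then $s\le a(t)<t$ by \eqref{eq.KI}, so again $V_t\supseteq F_{t-1}$. If $t=j=i$, then $V_t\supseteq F_{p-1}\supseteq F_a$. In all cases $F_{a(t)}\subseteq V_t$. Since $s\le b(p)$, we have $V_t\subseteq F_{b(t)}$ for $t<i$. So only $(i,j)$ needs attention, and
$$xV_i=xV_{i-1}+\C e_s\subseteq F_a+V_p\subseteq V_j.$$
Hence $V\in X$, contradicting $q>b$. This proves \eqref{eq.claim}.

Now $a<\sigma(b+1)\le b$, so \eqref{eq.claim} gives $b(p)<b$. If $j=i$, this contradicts \eqref{eq.step}. So $j<i$, and there is an upper index in $[j,i)$. Let $i_0$ be the largest one, so that $b(i_0+1)=b$.

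As $j<i$, Lemma \ref{lem.insert}(4) gives $b\in K$. By Lemma \ref{lem.insert}(3), the pair with source $i_0$ is not inner, so it leaves, and $[b(i_0)]\subseteq K$. Also because $j<i$, the dual of \eqref{eq.claim} holds:
$$K\cup[a(i)]=[b].$$
The set $[b]\setminus K$ has $a\ge1$ elements, so $a(i)>b(i_0)>a(i_0)$. Hence there is a lower index $j_0$ with $i_0<j_0\le i$. Since $j_0>j$, it is the target of an entering pair.

By \eqref{eq.step}, $u=a(i_0)+1$ and $v=b$ are exchangeable at $i_0+1$. They satisfy $u\le b(i_0)<v$ and $u\le a(j_0)<v$. Lemma \ref{lem.key}(1) gives $b\notin K$, a contradiction.
\end{proof}

\subsection{The possible blocks}
Let $Y$ be the Schubert variety of the summand on our block. Let $R_1$ consist of the numbers $b(i)$ with $i$ upper and $a(j)$ with $j$ lower. Let $S_1$ consist of the upper and lower indices, together with $k^+$ if the block is open above and $k^-$ if it is open below.

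\begin{proposition}\label{prop.blocks}
At least one of the following holds.
\begin{enumerate}
\item[(A)] $Y=X(R_1\cup\{0,m\},S_1\cup\{0,m\})$.
\item[(B)] $S_1=\{i,j\}$, and $Y$ is defined by $V_i\subseteq F_{m-d}$ and $F_d\subseteq V_j$, with $1\le d\le(j-i)/2$. Moreover, $i=1$ if the block is open below, and $j=m-1$ if it is open above.
\item[(C)] The block is open neither above nor below, it is not the only block of $w$, and every lower index is at most every upper index.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions in (A) include the upper and lower conditions. So (A) holds provided that, for each $p\in S_1$, no element of $R_1$ lies strictly between $a(p)$ and $b(p)$.

\smallskip
\textbf{Case 1: $\cC_1$ has an inner pair.} By Lemmas \ref{lem.inner} and \ref{lem.insert}(3), $|K|=2$. By \eqref{eq.KI}, a leaving pair has source $1$ and $b(1)=2$, while an entering pair has target $m-1$ and $a(m-1)=m-2$. For $k=k^\pm$, the inclusion $xF_{b(k)}\subseteq F_{a(k)}$ gives $b(k)-a(k)\le|K|=2$. So every $p\in S_1$ has $a(p)=p-1$ and $b(p)=p+1$. By \eqref{eq.step}, such a $p$ cannot immediately follow an upper index or immediately precede a lower one. Thus $p\notin R_1$, and (A) holds.

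\smallskip
From now on $\cC_1$ has no inner pair. So every upper index is the source of a leaving pair of $\cC_1$, and every lower index is the target of an entering pair.

\smallskip
\textbf{Case 2: there is an inverted pair $(i,j)$.} Put $a=a(j)$ and $b=b(i)$. By \eqref{eq.inverted}, any $u$ and $v$ with
$$a(i)<u\le\min(a,b),\qquad \max(a,b)<v\le b(j)$$
are exchangeable at $i+1$, and both ranges are nonempty. By Lemma \ref{lem.key}(1), every such $u$ lies in $I$ and no such $v$ lies in $K$. Since $a(i)+1\in I$, \eqref{eq.KI} shows that no lower index is at most $i$. So $a(i)=0$. Dually, no upper index is at least $j$, and $b(j)=m$. Hence
\begin{equation}\label{eq.minmax}
[\min(a,b)]\subseteq I,\qquad K\subseteq[\max(a,b)].
\end{equation}

Suppose there is an upper index $i'<i$. Then $1\le b(i')<b$, and $1,b$ are exchangeable at $i$. So $\hgt(1)<\hgt(b)$ by Lemma \ref{lem.height}. Write $1=\sigma v$ with $v\in[m]\setminus K$. Then $v>b$ by \eqref{eq.KI}, and $b,v$ are exchangeable at $i+1$. So $\hgt(b)<\hgt(v)=\hgt(1)+1$, a contradiction. Thus $i$ is the only upper index, and dually $j$ is the only lower index. By Lemma \ref{lem.present}(3), $k^-\le i$ and $k^+\ge j$ whenever these are defined. So (A) holds if $b\le a$.

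Let $a<b$. Then \eqref{eq.KI} and \eqref{eq.minmax} give $I=[a]$ and $K=[b]$, so $a+b=m$. With $d=a$, Lemma \ref{lem.crossing} gives $2d\le j-i$. If the block is open above, then $j$ is the target of an inner pair $(i',j)$ of $\cC_0$. Here $b(i')=m\notin K$, so Lemma \ref{lem.insert}(4) gives $i'=j=m-1=k^+$. The dual statement holds below, and we obtain (B).

\smallskip
\textbf{Case 3: every lower index is at most every upper index.} If $F_m$ is the whole space, every entering pair has source $m$, so there is at most one lower index. Dually, if $F_0=0$, there is at most one upper index. Suppose the block is open neither above nor below. Then (A) holds if it is the only block, and (C) holds otherwise.

By duality we may now assume that the block is open above. There is then at most one lower index, which we call $j$. We claim that no index other than $k^+$ is upper. Otherwise, let $i<k^+$ be upper. Then $u=b(i)$ and $v=b(i+1)$ are exchangeable at $i+1$, and $v>a(i)=a(k^+)$. We show that $v\in K$, contradicting Lemma \ref{lem.key}(2).

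If some upper index exceeds $i$, then $v\in K$ by \eqref{eq.KI}. Otherwise $v=m=b(k^+)$, and the invariance of $V_{k^+}$ gives $I\subseteq[a(k^+)]$. If there is no lower index, then $I=\varnothing$ and $K=[m]$. If $j$ exists, then $j\le i<m-1$ and $I\subseteq[a(j)]$. Also $j$ is the target of an inner pair $(i',j)$ of $\cC_0$. Lemma \ref{lem.insert}(3) gives $b(i')=m$, and then Lemma \ref{lem.insert}(4) gives $m\in K$. The claim follows.

If the block is also open below, the dual claim shows that $j=k^-$ whenever $j$ exists. So in all cases $R_1\subseteq\{a(j),b(k^+)\}$ and $j\le p\le k^+$ for all $p\in S_1$, where $j$ is omitted if it does not exist. Hence (A) holds.
\end{proof}

\section{The equality question for arbitrary matrices}\label{sec.general}

Let $X=X_w=\B(x,H)$, with $x$ arbitrary. We will assemble $X$ from the varieties of Section \ref{sec.nilpotent}. Put
$$S=\{0,n\}\cup\{i\in[n-1]:E_{i+1,i}\notin H\}.$$
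Let $Q$ be the stabilizer of $(F_i)_{i\in S}$, let $M$ be its block diagonal Levi subgroup, and let $\fq$ and $\fm$ be their Lie algebras. By \eqref{eq.shadow}, $H\subseteq\fq$. So $V_i$ is $x$-invariant for $i\in S$ and $V\in X$.

For each diagonal block of $\fm$ of size at least two, $H$ contains the traceless upper triangular matrices in that block. It also contains all $E_{pq}$ directly above or directly to the right of the block. Hence $H':=H+[\fm,\fm]$ is $Q$-stable. The space $H$ is cut out of $H'$ by the vanishing of certain entries inside the diagonal blocks, all below the subdiagonal.

\subsection{Reduction to the nilpotent case}

\begin{lemma}\label{lem.saturated}
The variety $X$ is a union of fibers of $G/B\to G/Q$, and $X=\B(x,H')$.
\end{lemma}

\begin{proof}
Write $w=w'w''$, with $w''$ in the Weyl group of $M$ and $w'$ shortest in its coset. The fiber of $X$ over $w'Q$ is $w'X_{w''}$. We show that $X_{w''}=Q/B$, which gives the first statement.

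By the description of $H$ inside $H'$, the factor of $X_{w''}$ for a diagonal block of size $m\ge2$ has the form
$$Y=\{V: zV_p\subseteq V_{h(p)}\text{ for all }p<m\},\qquad\text{with }h(p)>p.$$
Here $z$ is the corresponding block of $w'^{-1}xw'$. Suppose $Y$ is not the whole flag variety. Then $z$ is not scalar, and $zV_1\subseteq V_{m-1}$ throughout $Y$. The matrices with the latter property form a module for the Borel subgroup. This module contains a nonscalar matrix, so it contains $E_{1m}$. As $Y$ is irreducible, either $V_1\subseteq F_{m-1}$ throughout $Y$, or $F_1\subseteq V_{m-1}$ throughout $Y$. But every line begins a flag with $zV_p\subseteq V_{p+1}$ for all $p$, and dually every hyperplane belongs to such a flag. This is a contradiction.

If $g^{-1}xg\in H'$, then some $M$-conjugate of it is upper triangular, and so lies in $H$. Thus the fiber through $gB$ meets $X$, and $gB\in X$.
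\end{proof}

We replace $H$ by $H'$. The stabilizer of $X$ is a parabolic subgroup containing $\exp(tx)$ for all $t$. Conjugating by one of its elements, we may assume that $x$ is upper triangular. Since $x\in H$, its diagonal part $\delta=\mathrm{diag}(\delta_1,\dots,\delta_n)$ lies in $H$.

Call $q\in\{0,\dots,n\}$ a \textbf{split} if $F_q$ is comparable with $V_i$ for all $i\in S$ and $V\in X$. Call a split $q$ a \textbf{cut} if $q\in\{0,n\}$ or $E_{q,q+1}\in H$. Every split outside $S$ is a cut. By Lemma \ref{lem.saturated}, the splits in $S$ are exactly the rigid indices of $w$. Let
$$X'=\{V\in X:V_c=F_c\text{ for every cut }c\}.$$

\begin{lemma}\label{lem.segments}
The variety $X'$ has the same image in $G/Q$ as $X$. It is the product, over consecutive cuts $c<c'$, of Schubert varieties $X^c$ in the flag varieties of $F_{c'}/F_c$. Index the members of flags in $F_{c'}/F_c$ by $c,\dots,c'$. Then the following hold.
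\begin{enumerate}
\item $X^c$ has a presentation, for a nilpotent operator, with all sources and targets in $S$.
\item Suppose $S$ meets the open interval $(c,c')$. If $c'\notin S$, the largest element of $S$ in it is the largest source. If $c\notin S$, the smallest element of $S$ in it is the smallest target.
\item The rigid indices of $X^c$ are the splits in $[c,c']$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show first that $\delta_q=\delta_{q+1}$ unless $q$ is a cut. If $E_{q,q+1}\notin H$, this follows from $[\delta,E_{q,q+1}]\in H$. If $q$ is not a split, then $a(i)<q<b(i)$ for some $i\in S$. The image of $X$ in the Grassmannian of $i$-planes is a Schubert variety. It contains the coordinate subspaces indexed by
$$[i-1]\cup\{q\}\ \text{ and }\ [i-1]\cup\{q+1\}\qquad\text{if }i\le q,$$
and those indexed by $[i+1]\setminus\{q\}$ and $[i+1]\setminus\{q+1\}$ if $i>q$. The function $\tr(x|V_i)$ takes finitely many values, so it is constant on $X$. Hence $\delta_q=\delta_{q+1}$.

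By the definition of a split, $X'$ maps onto the image of $X$ in $G/Q$. It is a bundle over this image, with fiber a product of flag varieties. So $X'$ is irreducible, and it is $B$-stable.

Write $x=\delta+y+y'$, where $y$ is block diagonal with respect to the cuts and $y'$ lies above those blocks. All matrices above those blocks lie in $H$, by \eqref{eq.shadow}. A block diagonal $g$ commutes with $\delta$, so $gB\in X'$ if and only if $g^{-1}yg\in H$.

Let $h(q)$ be the largest $p$ such that $E_{pq'}\in H$ for some $q'\le q$ with $q'\ne p$, or $0$ if there is none. A nilpotent matrix $z$ lies in $H$ if and only if $zF_q\subseteq F_{h(q)}$ for all $q$. Indeed, the conditions on off-diagonal entries agree by \eqref{eq.shadow}. They imply that $z\in\fq$, so that its diagonal blocks are traceless. Then the diagonal part of $z$ lies in $H$. Also $z_{qq}=0$ whenever $h(q)<q$, since in that case $q-1,q\in S$.

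So $X'$ is the product of the varieties $X^c$ defined by
$$yV_q\subseteq V_{\min(h(q),c')}\qquad(c<q\le c'),$$
where $h(q)\ge c$ because $c$ is a cut. These factors are irreducible and stable under their Borel subgroups, so they are Schubert varieties.

As $H$ is $Q$-stable and contains $[\fm,\fm]$, the function $h$ takes values in $S$. If $i'<i$ are consecutive in $S$, then $h$ is constant on $(i',i]$ and $h(i)\le i$, with equality if $i-i'\ge2$. Discarding the trivial and the implied conditions therefore gives (1) and (2).

A split strictly between $c$ and $c'$ lies in $S$, and so is rigid. Conversely, a rigid index of $X^c$ strictly between $c$ and $c'$ lies in $S$ by (1). It is therefore rigid for $X$. This proves (3).
\end{proof}

\begin{proposition}\label{prop.necessary}
Let $w$ be Hessenberg and let $u$ be a summand of $w$. Then either $X_u$ is a crossed chain, or $u\ne w$ and $u$ avoids $[2413]$, $[3412]$ and $[4231]$.
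\end{proposition}

\begin{proof}
Call the intervals between consecutive splits \emph{pieces}. By Lemma \ref{lem.segments}(3), they are the blocks of the varieties $X^c$. Their upper and lower indices lie in $S$, by Lemmas \ref{lem.present}(3) and \ref{lem.segments}(1). By Lemmas \ref{lem.saturated} and \ref{lem.segments}, a flag $V$ lies in $X$ if and only if
\begin{itemize}
\item $V_i$ is comparable with $F_q$ for every $i\in S$ and every split $q$, and
\item the upper and lower conditions of every piece hold.
\end{itemize}
In the first item it suffices to use, for each $q$, the nearest elements of $S$ on either side of $q$.

Let $r<r'$ be the rigid indices bounding the block of $u$. If no split lies strictly between them, this block is a piece. The assertion then follows from Proposition \ref{prop.blocks} and Lemma \ref{lem.patterns}.

Otherwise, every piece in this block has an endpoint outside $S$. A piece with no element of $S$ in its interior carries no conditions, and we ignore it. Consider any other piece. By Lemma \ref{lem.segments}(2), it is open above if its top endpoint is outside $S$, and then $k^+$ is its largest interior element of $S$. The dual statement holds at the bottom. So the piece satisfies (A) or (B) of Proposition \ref{prop.blocks}.

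Let $R^*$ consist of the splits in $[r,r']$ and the sets $R_1$ of the pieces of type (A). Let $S^*$ consist of $r$, $r'$ and the sets $S_1$ of all these pieces. Then $S^*\subseteq S$, and $S^*$ contains the nearest elements of $S$ on either side of each split strictly between $r$ and $r'$. So $X_u$ is $X(R^*,S^*)$, after shifting indices by $r$, with the conditions of the pieces of type (B) imposed. Each such piece is a gap of $R^*$, and its conditions form a crossing by (B).
\end{proof}

\subsection{Proofs of the main results}
We now restate and prove Theorems \ref{thm.equal.intro} and \ref{thm.stable.intro}.

\begin{theorem}\label{thm.equal}
Every crossed chain is both a Schubert variety and an adjoint Hessenberg variety. An indecomposable permutation $w$ is Hessenberg if and only if $X_w$ is a crossed chain.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop.chain} and \ref{prop.necessary}.
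\end{proof}

\begin{theorem}\label{thm.stable}
For an indecomposable permutation $w$, the following are equivalent.
\begin{enumerate}
\item $w$ is a summand of a Hessenberg permutation.
\item $1_k\oplus w\oplus 1_k$ is Hessenberg for all large $k$.
\item $X_w$ is a crossed chain, or $w$ avoids $[2413]$, $[3412]$ and $[4231]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{prop.necessary}. Propositions \ref{prop.sum}, \ref{prop.chain} and \ref{prop.pad} show that (3) implies (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.all}]
(1) Suppose every summand of $w$ satisfies (3). Add enough fixed points to each summand and take the direct sum. The result $v$ is Hessenberg by Proposition \ref{prop.sum}, and $X_v\cong X_w$.

For the converse we use a theorem of Richmond and Slofstra \cite[Theorem 1.3]{RS}. In type A it says that if $X_v\cong X_w$, then some isomorphism between the Dynkin diagrams of the supports carries a reduced word for $v$ to a reduced word for $w$. So the nontrivial summands of $v$ and $w$ agree up to order and duality. Condition (3) is invariant under duality, and Theorem \ref{thm.stable} applies.

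(2) By Proposition \ref{prop.necessary} and Lemma \ref{lem.patterns}, $X_w$ is defined by inclusions. So $w$ avoids the four patterns by \cite{GR}. Schubert varieties defined by inclusions are local complete intersections by \cite{UW}.
\end{proof}

The number of letters that must be added in Theorem \ref{thm.stable} can grow quadratically.

\begin{example}
Let $w=[2\,3\cdots m\,1]$ with $m\ge4$. Its upper indices are $1,\dots,m-2$, with $b(i)=i+1$, and it has no lower index. So $X_w$ is not a crossed chain, although $w$ avoids the three patterns. Suppose $u\oplus w\oplus v$ is Hessenberg. By the proof of Proposition \ref{prop.necessary}, the block of $w$ is a single piece. Every upper index is the source of a leaving pair of $\cC_1$. So $[m-1]\subseteq K$, and $\hgt(2)<\dots<\hgt(m-1)$ by Lemma \ref{lem.height}. The Jordan chains below these indices are disjoint and lie below the block. Hence $u$ has at least $\binom{m-2}{2}$ letters.
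\end{example}

\section{Counting Hessenberg permutations}\label{sec.count}

Define the rational functions
$$g=\frac1{1-z},\qquad \chi=\sum_{\ell\ge0}\lfloor\ell/2\rfloor z^\ell=\frac{z^2}{(1-z)(1-z^2)},$$
$$\tau=z^2g(g+\chi),\qquad \gamma=z^2(g^3+\chi).$$

\begin{theorem}\label{thm.count}
The numbers $c_n$ of indecomposable Hessenberg permutations in $S_n$ satisfy
$$\sum_{n\ge2}c_nz^n=z^2g^2\chi+\frac{g\,(z+\tau)^2}{1-g\gamma}=z^2+3z^3+10z^4+30z^5+83z^6+\cdots.$$
Consequently $c_n\sim C\rho^{-n}$ for some $C>0$, where $\rho\approx0.37665$ is the smallest positive root of $1-3z+z^2+z^3-4z^4+2z^5$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.equal} we must count indecomposable crossed chains. Since \eqref{eq.list} is the list of upper and lower conditions, it suffices to count the distinct lists of this form. Give a gap $(c,c')$ the weight $z^{c'-c}$. The series $\chi$ records the choice of $j-i$ and $d$ in a crossing.

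Consider an occupied gap with $0<c$ and $c'<n$. Without a crossing, its conditions are determined by $i-c\ge1$, $j-i\ge0$ and $c'-j\ge1$, which contributes $z^2g^3$. With a crossing it contributes $z^2\chi$. The total is $\gamma$.

Next let $c=0$ and $c'<n$. Without a crossing, only $j\ge1$ and $c'-j\ge1$ are recorded, which contributes $z^2g^2$. With a crossing the contribution is $z^2g\chi$. The total is $\tau$, and the case $c>0$, $c'=n$ is dual. The gap $(0,n)$ contributes $z^2g+z^2g^2\chi$.

The distance between successive occupied gaps contributes $g$. A nonempty unoccupied stretch at either end contributes $zg$. Summing over all sequences of gaps gives
$$z^2g+z^2g^2\chi+\frac{g\tau^2+2zg\tau+z^2g^2\gamma}{1-g\gamma},$$
which simplifies to the stated expression.

The series $g$, $\chi$, $\tau$ and $\gamma$ converge for $|z|<1$. The series $g\gamma=z^2+4z^3+\cdots$ has nonnegative coefficients and tends to infinity as $z\to1^-$. So $1-g\gamma$ has a unique zero $\rho$ of smallest modulus, which is simple and lies in $(0,1)$. The numerator is positive at $\rho$, and this gives the asymptotic formula. Finally,
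$$(1-z)^4(1+z)(1-g\gamma)=1-3z+z^2+z^3-4z^4+2z^5,$$
which identifies $\rho$.
\end{proof}

\begin{thebibliography}{EPS22}

\bibitem[AC16]{AC} H. Abe and P. Crooks, \emph{Hessenberg varieties for the minimal nilpotent orbit}, Pure Appl. Math. Q. \textbf{12} (2016); arXiv:1510.02436.

\bibitem[CFR15]{CFR} G. Cerulli Irelli, E. Feigin and M. Reineke, \emph{Schubert quiver Grassmannians}, arXiv:1508.00264.

\bibitem[DPS92]{DPS} F. De Mari, C. Procesi and M. A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem[EPS21]{EPS} L. Escobar, M. Precup and J. Shareshian, \emph{Which Schubert varieties are Hessenberg varieties?}, arXiv:2107.07929. References are to the version of July 2021.

\bibitem[EPS22]{EPS2} L. Escobar, M. Precup and J. Shareshian, \emph{Hessenberg varieties of codimension one in the flag variety}, arXiv:2208.06299.

\bibitem[GR02]{GR} V. Gasharov and V. Reiner, \emph{Cohomology of smooth Schubert varieties in partial flag manifolds}, J. London Math. Soc. (2) \textbf{66} (2002), 550--562.

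\bibitem[GT23]{GT} R. Goldin and J. Tymoczko, \emph{Which Hessenberg varieties are GKM?}, arXiv:2301.09741.

\bibitem[Hes78]{Hes} W. H. Hesselink, \emph{Polarizations in the classical groups}, Math. Z. \textbf{160} (1978), 217--234.

\bibitem[Iez26]{Iez} G. Iezzi, \emph{Linear degenerations of Schubert varieties}, arXiv:2602.13919.

\bibitem[Mag98]{Mag} P. Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. \textbf{73} (1998), 603--636.

\bibitem[RS21]{RS} E. Richmond and W. Slofstra, \emph{The isomorphism problem for Schubert varieties}, arXiv:2103.08114.

\bibitem[Tym06]{Tym} J. S. Tymoczko, \emph{Hessenberg varieties are not pure dimensional}, Pure Appl. Math. Q. \textbf{2} (2006), 779--794.

\bibitem[\'UW13]{UW} H. \'Ulfarsson and A. Woo, \emph{Which Schubert varieties are local complete intersections?}, Proc. London Math. Soc. (3) \textbf{107} (2013), 1004--1052.

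\end{thebibliography}

\end{document}
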